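\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[defi]{Example}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\numberwithin{equation}{section}

\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\pp{\mathbb{P}}
\def\ee{\mathbb{E}}
\def\h{\mathfrak h}
\def\L{\mathfrak L}
\def\E{\mathcal E}
\def\C{\mathcal C}
\def\tr{\mathrm{Tr}}
\def\id{\mathrm{Id}}
\def\e{\mathrm{e}}
\def\dist{\mathrm{dist}}
\def\eps{\varepsilon}
\def\pre{\noindent{\bf Proof:} }
\def\fin{\hfill$\Box$\medskip}

\title{Large deviations for the state process\\ of open quantum random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

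\begin{document}
\maketitle

{\noindent\bf Abstract.} We study the empirical measure of the steps and internal states of a homogeneous open quantum random walk. For every irreducible walk with internal space $\cc^2$ and every mixed initial state, we prove a full large deviation principle and identify the rate function. The principle also holds for pure states outside an explicit limit set. In every dimension $D\geq3$ we construct an irreducible, aperiodic, purifying walk for which it fails from all faithful states and almost all pure states. In every dimension $D\geq 2$ it can fail for the stationary trajectory. The open question of a large deviation principle for quantum trajectories thus has a negative answer in general, and a positive one for mixed qubit states.

\section{Introduction}

An open quantum random walk (OQRW), as introduced in \cite{APSS}, moves a particle on a lattice while transforming its internal state. Measuring the position after each step produces a Markov process $(X_p,\rho_p)$, the quantum trajectory. For homogeneous walks, Carbone and Pautrat \cite{CP} proved a central limit theorem and a large deviation principle (LDP) for the position $X_p$ under an irreducibility assumption; see \cite{AGS,vHG,CGM} for related results. Their method computes the Laplace transform of $X_p$ by iterating a linear map on a finite-dimensional space. There is no such map for the state process $\rho_p$, which is the subject of this paper.

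The typical behaviour of $\rho_p$ is known. Under irreducibility and the purification condition of \cite{MK}, it has a unique invariant measure \cite{BFPP}. Benoist, Fatras and Pellegrini \cite{BFP} proved a law of large numbers, a central limit theorem and moderate deviations for the sums $\sum_{k<p}f(\rho_k)$, and left the LDP as an open question. The strongest general result we know is due to Benoist, Hautec\oe ur and Pellegrini \cite{BHP}. It is an LDP restricted to a neighbourhood of the mean, of uncontrolled size. The problem was presented again in \cite{Cu}, together with work in progress on one particular model. For trajectories in continuous time, a rate function of Donsker--Varadhan type has been derived in the physics literature \cite{CJG}. The difficulty is that the transition kernel is singular and in general not $\varphi$-irreducible. In particular, the recent results of Daures \cite{Dau} on non-irreducible chains, which require densities, do not apply.

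We show that the answer depends on the dimension $D$ of the internal space and on the initial state.
\begin{itemize}
\item For $D=2$, the full LDP holds for every irreducible walk, from every mixed state and from every pure state outside a limit set $\C$ (Theorem~\ref{theo_ldp}). Neither purification, aperiodicity nor invertibility is assumed. For mixed states we give the rate function (Theorem~\ref{theo_rate}). In general it is neither convex nor equal to the Donsker--Varadhan entropy.
\item The set $\C$ is a real obstruction. If the transition operators are invertible and preserve no finite set of lines, the LDP fails from a Baire-generic point of $\overline\C$ (Theorem~\ref{theo_generic}). This happens in the standard example of \cite{APSS}.
\item For $D\geq3$, the LDP can fail from all faithful states and almost all pure states at once. For $D\geq2$, it can fail under the invariant measure. It then fails already for one smooth function of the state, under the assumptions of \cite{BFP,BHP} (Theorem~\ref{theo_counter}). So the restriction in \cite{BHP} cannot be removed.
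\end{itemize}

In terms of repeated measurements, $\rho_p$ is the state that the observer assigns to the system after $p$ outcomes. Remaining close to an unstable pure state for a time $p$ requires approaching it with a precision exponential in $p$. Whether a measurement record can achieve this is a Diophantine question, whose answer may oscillate with $p$. A mixed qubit state has to build up this precision itself. We prove that any record which does so can be cut up and reassembled at all larger time scales. One additional dimension can forbid the reassembly.

The proof follows the subadditive method of Ruelle and Lanford. Cutting and reordering trajectories is used in \cite{Dau} for chains with densities. Separating the time spent in a bounded region from the time spent near infinity is used in \cite{Fat} for walks on a compactification of $\zz$. Inserting short words to prevent cancellations in matrix products goes back to \cite{AMS}, and was applied to large deviations in \cite{Sert,BMSS}. A dependence on Diophantine properties was found in \cite{BCJP} for a different quantity, the entropy production. We leave two questions open: the LDP from almost every pure qubit state when $\C$ has positive area, and the existence of examples as in Theorem~\ref{theo_counter} with invertible operators only.

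The paper is organized as follows. Section~\ref{sec_setting} defines the empirical measure. Section~\ref{sec_matrices} contains the facts we need on products of $2\times2$ matrices. In section~\ref{sec_ldp} we prove the LDP and compute the rate function. Section~\ref{sec_pure} treats initial states in the limit set, and section~\ref{sec_counter} treats higher dimensions and stationary trajectories. Examples are given in section~\ref{sec_examples}.

\section{Quantum trajectories and their empirical measure}\label{sec_setting}

Let $\h=\cc^D$ and let $S$ be a finite set of lattice vectors, which we call letters. A homogeneous OQRW is given by nonzero operators $L_s$ on $\h$, $s\in S$, with $\sum_sL_s^*L_s=\id$. As in \cite{CP}, the auxiliary map $\L(\rho)=\sum_sL_s\rho L_s^*$ is irreducible if the $L_s$ have no common invariant subspace other than $\{0\}$ and $\h$. We then also call the walk irreducible.

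Let $\mathcal S$ be the set of states on $\h$, with the distance $d(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$. We identify a unit vector with the corresponding pure state. We write $A\cdot\rho=A\rho A^*/\tr(A\rho A^*)$ when the trace is positive. For a word $w=s_1\cdots s_n$ we put
\[L_w=L_{s_n}\cdots L_{s_1},\qquad W_k=L_{s_k}\cdots L_{s_1},\qquad W_0=\id.\]
All these operators have norm at most one. A letter or a word is called invertible if its operator is. If the walk starts at a given site in the internal state $\rho$, its first $n$ steps spell $w$ with probability $\pp_\rho(w)=\tr(L_w\rho L_w^*)$, and then $\rho_k=W_k\cdot\rho$. We study the probability measure
\[\E_p=\frac1p\sum_{k=0}^{p-1}\delta_{(X_{k+1}-X_k,\ \rho_k)}\]
on $S\times\mathcal S$, and write $\E(w,\rho)$ for its value on the word $w$. By the contraction principle, an LDP for $\E_p$ implies a joint LDP for $(X_p-X_0)/p$ and any averages $\frac1p\sum_{k<p}f(\rho_k)$ with $f$ continuous.

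We put points of $S\times\mathcal S$ with different letters at distance $1$, and let $\dist$ be the Wasserstein distance of order one. Its balls are convex. An empirical measure moves by at most $\eps$ if each atom moves by at most $\eps$, or if a proportion $\eps$ of the atoms is changed, inserted or deleted.

The space of measures is compact. By \cite[Theorem 4.1.11]{DZ}, $(\E_p)$ therefore satisfies the LDP with a good rate function $I_\rho$ as soon as, for every $\mu$,
\begin{equation}\label{eq_RL}
\begin{split}
&\lim_{\eps\to0}\liminf_{p\to\infty}\frac1p\log\pp_\rho\big(\dist(\E_p,\mu)\leq\eps\big)\\
&\qquad=\lim_{\eps\to0}\limsup_{p\to\infty}\frac1p\log\pp_\rho\big(\dist(\E_p,\mu)\leq\eps\big),
\end{split}
\end{equation}
and the common value is $-I_\rho(\mu)$. Conversely, if a sequence $(Y_p)$ satisfies an LDP, then for every closed set $B$ contained in an open set $O$,
\begin{equation}\label{eq_test}
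\limsup_{p\to\infty}\frac1p\log\pp(Y_p\in B)\leq\liminf_{p\to\infty}\frac1p\log\pp(Y_p\in O).
\end{equation}

\section{Products of two by two matrices}\label{sec_matrices}

In sections \ref{sec_matrices} to \ref{sec_pure} we assume $\h=\cc^2$. Then $d(x,y)=|\det(x,y)|$ for unit vectors $x,y$. For $A\neq0$, let $\|A\|_-$ be the smaller singular value of $A$, and let $\Pi_A$ be the projection on an eigenvector of $AA^*$ for its largest eigenvalue. Put
\[\kappa(A)=\frac{\|A\|_-}{\|A\|}=\frac{|\det A|}{\|A\|^2},\qquad
N(A,\rho)=\frac{\tr(A\rho A^*)^{1/2}}{\|A\|_-}\in[1,\infty],\]
the latter when the trace is positive. Let $\gamma$ be the minimum of $\kappa(L_s)$ over the invertible letters, with $\gamma=1$ if there are none. Expanding a unit vector on $y,y'$ by Cramer's rule gives
\begin{equation}\label{eq_cramer}
\max(\|Ay\|,\|Ay'\|)\geq\tfrac12|\det(y,y')|\,\|A\|\qquad\text{if }\|y\|,\|y'\|\leq1.
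\end{equation}

\begin{lemma}\label{lem_basic}
One has $d(A\cdot\rho,\Pi_A)\leq1/N(A,\rho)$. If $A$ and $B$ are invertible, then
\[\kappa(A)\kappa(B)\leq\kappa(AB)\leq\min\Big(\frac{\kappa(A)}{\kappa(B)},\frac{\kappa(B)}{\kappa(A)}\Big),\qquad d(\Pi_{AB},\Pi_A)\leq\frac{\kappa(A)}{\kappa(B)}.\]
\end{lemma}

\pre
For a state $\sigma$ and a pure state $\Pi$ one has $d(\sigma,\Pi)^2\leq\tr((\id-\Pi)\sigma)$. Since $\tr((\id-\Pi_A)A\rho A^*)\leq\|A\|_-^2$, the first claim follows. The bounds on $\kappa(AB)$ follow from $\|A\|\|B\|_-\leq\|AB\|\leq\|A\|\|B\|$ and $\|AB\|\geq\|A\|_-\|B\|$. Finally, take a unit vector $x$ with $\|ABx\|=\|AB\|$ and put $y=Bx/\|Bx\|$. Then $\Pi_{AB}=A\cdot y$ for this choice of $x$, and $\|Ay\|\geq\kappa(B)\|A\|$. Apply the first claim.
\fin

The orbit of a line $\cc x$ is the set of lines $\cc L_wx$ with $L_wx\neq0$. The next lemma provides short words which put any state in good position for a given list of matrices.

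\begin{lemma}\label{lem_connect}
Assume $\L$ is irreducible and let $\eps>0$. There exist $c\in(0,1)$ and a finite set $F$ of words with the following property. Let $\sigma$ be a state and $U_1,\ldots,U_r$ nonzero matrices. Assume either that every line has an infinite orbit, or that some unit vector $z$ satisfies $\|U_iz\|\leq c\|U_i\|$ for all $i$. Then there is $v\in F$ such that
\begin{equation}\label{eq_connect}
\tr(U_iL_v\,\sigma\,L_v^*U_i^*)\geq c^2\|U_i\|^2
\end{equation}
for $i=r$ and for all but at most $\eps r$ of the other indices.
\end{lemma}

\pre
Choose a unit vector $x$ with $\sigma\geq\frac12|x\rangle\langle x|$.

Suppose first that all orbits are infinite, and fix an integer $m\geq1+1/\eps$. By compactness there are a finite set $F$ and $c_1>0$ such that, for every unit $x$, there are $m$ words $v\in F$ whose vectors $L_vx$ have pairwise determinants of modulus at least $c_1$. Take $c=c_1/4$. By \eqref{eq_cramer}, for each $i$ at most one of these words violates \eqref{eq_connect}. At least $m-1$ of them are good for $i=r$, and one of these is bad for at most $r/(m-1)$ indices.

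Otherwise we use irreducibility and compactness. They give $F$ and $c_1>0$ such that, for all unit $x$ and $z$, some $v\in F$ satisfies $|\det(L_vx,z)|\geq c_1$. With $c=c_1/4$, inequality \eqref{eq_cramer} gives $\|U_iL_vx\|\geq\frac12c_1\|U_i\|$ for all $i$.
\fin

When some orbit is finite, the vector $z$ comes from the following lemma.

\begin{lemma}\label{lem_finite}
Assume $\L$ is irreducible and some line has a finite orbit. There exist $t_*,C_*>0$ with the following property. If a word satisfies $0<\kappa(W_k)<t_*$ for $a\leq k\leq b$, then there is a unit vector $z$ such that
\[\|W_kW_a^{-1}z\|\leq C_*\,\frac{\kappa(W_k)}{\kappa(W_a)}\,\|W_kW_a^{-1}\|\qquad\text{for }a\leq k\leq b.\]
\end{lemma}

\pre
By irreducibility the finite orbit contains two distinct lines, spanned by unit vectors $y_1,y_2$. The invertible letters permute the orbit. Let $\alpha$ be the smallest distance between two of its lines. For the operator $W$ of an invertible word, $\alpha\|Wy_1\|\|Wy_2\|\leq|\det W|$. With \eqref{eq_cramer} and $C_*=2\alpha^{-2}$, this gives
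\begin{equation}\label{eq_twolines}
\max_i\|Wy_i\|\geq\tfrac\alpha2\|W\|,\qquad\min_i\|Wy_i\|\leq C_*\kappa(W)\|W\|.
\end{equation}
The ratio $\|W_ky_i\|/\|W_k\|$ grows by a factor at most $1/\gamma$ in one step. So if $t_*=\gamma\alpha/(2C_*)$, the minimum is attained at the same index $i$ for all $k\in[a,b]$. Take $z=W_ay_i/\|W_ay_i\|$, and use $\|W_ay_i\|\geq\|W_a\|_-$ and $\|W_k\|\leq\|W_kW_a^{-1}\|\|W_a\|$.
\fin

We view invertible matrices as elements of $G=\mathrm{PGL}_2(\cc)$. The sets $K(t)=\{g\in G\,|\,\kappa(g)\geq t\}$, $t>0$, are compact.

\begin{defi}\label{def_rev}
A set $T$ of invertible letters is reversible if the closure in $G$ of $\{L_w\,|\,w\text{ a word over }T\}$ contains $L_s^{-1}$ for every $s\in T$. This closure is then a group. A union of reversible sets is reversible. We denote by $S_0$ the largest reversible set, which may be empty, and by $H$ the corresponding group.
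\end{defi}

\begin{lemma}\label{lem_rec}
For every $t>0$, the number of times $k<n$ with $\kappa(W_k)\geq t$ and $s_{k+1}\notin S_0$ is $o(n)$, uniformly over the words of length $n$.
\end{lemma}

\pre
After the first non-invertible letter one has $\kappa(W_k)=0$. We may therefore consider only invertible letters. Let $\Omega$ be the product of the one-point compactification of $G$ with the space of sequences of invertible letters. The map $(g,s_1,s_2,\ldots)\mapsto(L_{s_1}g,s_2,\ldots)$ is continuous on the compact space $\Omega$.

Suppose the claim fails. A limit of empirical measures along orbits is then an invariant probability which charges the closed set $\{g\in K(t),\ s_1\notin S_0\}$. By Poincar\'e's theorem this set contains a recurrent point. Let $(g_k)$ be its successive $G$-components and $T$ the set of its letters. For each $k$ there are times $l\to\infty$ along which $g_l\to g_k$. Hence $L_{s_{k+1}}^{-1}=\lim g_lg_{k+1}^{-1}$ is a limit of operators of words over $T$. So $T$ is reversible, which contradicts $s_1\notin S_0$.
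\fin

\section{Large deviations with internal space $\cc^2$}\label{sec_ldp}

\begin{defi}\label{def_limit}
The limit set $\C$ is the set of pure states $x$ for which there is a sequence of invertible words $w$ such that $\kappa(L_w)\to0$ and $N(L_w,x)$ remains bounded.
\end{defi}

In geometric language, $\C$ is the conical limit set of the semigroup generated by the inverses of the invertible $L_s$. A mixed state $\rho$ satisfies $N(A,\rho)\geq\lambda^{1/2}/\kappa(A)$, where $\lambda>0$ is its smaller eigenvalue. Lemma~\ref{lem_basic} therefore gives the following for every state $\rho\notin\C$, mixed or pure. For each $\eps>0$ there is $t_0>0$ such that
\begin{equation}\label{eq_tame}
\pp_\rho(w)>0\ \text{ and }\ \kappa(L_w)<t_0\quad\Longrightarrow\quad d(L_w\cdot\rho,\Pi_{L_w})\leq\eps.
\end{equation}
This is the only property of $\rho$ used in the next proposition, which transfers an estimate from one time $n$ to all larger times.

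\begin{prop}\label{prop_copy}
Assume $\L$ is irreducible and $\rho\notin\C$. There is a constant $C$, depending only on $\mathrm{card}\,S$, such that for all small $\eps>0$, all $n\geq n(\eps)$ and all $\mu$,
\[\liminf_{p\to\infty}\frac1p\log\pp_\rho\big(\dist(\E_p,\mu)\leq C\eps\big)\geq\frac1n\log\pp_\rho\big(\dist(\E_n,\mu)\leq\eps\big)-C\eps.\]
\end{prop}

\pre
The constants in $O(\eps)$ depend only on $\mathrm{card}\,S$. Words of length $n$ cannot simply be concatenated, since a state that has become almost pure cannot in general be made mixed again. We will cut them into pieces, read first all the pieces along which $W_k$ stays in a compact set, and read the other pieces afterwards.

\smallskip\noindent\emph{Step 1: constants.}
Take $c,F$ from Lemma~\ref{lem_connect} and $t_0$ from \eqref{eq_tame}. Take $t_*,C_*$ from Lemma~\ref{lem_finite}, or $t_*=C_*=1$ if all orbits are infinite. Put
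\[\eta=\min(c\eps,\ c^2/2,\ c/C_*),\qquad t_1=\min(t_0,t_*,1).\]
Fix a left-invariant Riemannian distance $d_G$ on $G$. For $j=1,\ldots,\lceil1/\eps\rceil$, we make the following choices in order.
\begin{enumerate}
\item Choose $\delta_j>0$ such that $d(g\cdot\rho,g'\cdot\rho)\leq\eps$ whenever $g\in K(t_j)$ and $d_G(g,g')\leq3\delta_j$. Partition $K(t_j)$ into finitely many cells of diameter at most $\delta_j$.
\item For each $\delta>0$, choose a finite set $F_j(\delta)$ of words over $S_0$ with the following property. If $g,g'$ are within $3\delta_j$ of $K(t_j)$ and $g'\in Hg$, then $d_G(L_vg,g')\leq\delta$ for some $v\in F_j(\delta)$. Such a set exists by compactness.
\item Choose a large integer $M_j$. The conditions imposed on it below involve only $\eps$, $c$, $F$, $t_j$, $F_j(\delta_j)$ and the number of cells.
\item Put $t_{j+1}=\eta\,(t_j\gamma^{M_j})^2$.
\end{enumerate}

\noindent\emph{Step 2: cutting a word.}
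Let $w$ have length $n$ and $\pp_\rho(w)>0$. For some $j\leq\lceil1/\eps\rceil$, at most $\eps(n+1)$ times $k\in[0,n]$ satisfy $t_{j+1}\leq\kappa(W_k)<t_j$. Fix such a $j$, write $M=M_j$, and call these times \emph{intermediate}. A time is \emph{inner} if $\kappa(W_k)\geq t_j$ and \emph{outer} if $\kappa(W_k)<t_{j+1}$.

A \emph{piece} is a nonempty subword $u=s_{a+1}\cdots s_b$. It covers the times $a\leq k<b$, and we write $U_k=L_{s_k}\cdots L_{s_{a+1}}$. Let $n'\leq n$ be the last time at which $W_k$ is invertible. Divide $[0,n']$ into intervals of $M$ consecutive times, the last one possibly shorter. We select pieces of three kinds.
\begin{itemize}
\item Consider an interval containing an inner time. All its times satisfy $\kappa(W_k)\geq t_j\gamma^M$, so none is outer. Select the piece from its first to its last inner time, provided all the letters of this piece are in $S_0$. We call it an \emph{inner piece}. By Lemma~\ref{lem_rec}, for large $n$ the proviso fails for at most $\eps n/M$ intervals.
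\item Consider a maximal run of intervals without inner times. Its first time $a$ follows an interval with an inner time, so $\kappa(W_a)\geq t_j\gamma^M$. If the run contains an outer time, select the piece from $a$ to its last outer time. At every outer time $k$ of the run, Lemma~\ref{lem_basic} and \eqref{eq_tame} give
\begin{equation}\label{eq_outer}
\kappa(U_k)\leq\frac{\kappa(W_k)}{\kappa(W_a)}\leq\eta\,\kappa(W_a),\qquad d(\rho_k,\Pi_{U_k})\leq2\eps.
\end{equation}
\item If $n'<n$, select the piece from $n'$ to $n$. Its first letter has rank one. So all times $k>n'$ are outer, $\kappa(U_k)=0$ and $\rho_k=\Pi_{U_k}$.
\end{itemize}
Pieces of the last two kinds are called \emph{outer pieces}. For large $n$ there are at most $2n/M$ pieces in all. An uncovered time is intermediate, or lies in an interval where the proviso failed, or is one of at most $2n/M$ endpoints. Hence only $O(\eps)n$ times are uncovered, if $M\geq1/\eps$. Since all letters have norm at most one,
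\begin{equation}\label{eq_norms}
\pp_\rho(w)\leq\prod_{\text{pieces }u}\|L_u\|^2.
\end{equation}

The \emph{skeleton} of $w$ consists of $j$, the endpoints and kinds of the pieces, the letters outside the pieces, and the cell of $W_a$ for each inner piece. The endpoints, kinds and cells take $O(M^3)$ values per interval, with a constant depending on the number of cells. If the $M_j$ are large enough, there are thus $\e^{O(\eps)n}$ skeletons. We may assume that the event $\{\dist(\E_n,\mu)\leq\eps\}$ has positive probability. It then contains a set $\mathcal W$ of words with a common skeleton such that
\begin{equation}\label{eq_skeleton}
\pp_\rho(\mathcal W)\geq\e^{-O(\eps)n}\,\pp_\rho\big(\dist(\E_n,\mu)\leq\eps\big).
\end{equation}

\noindent\emph{Step 3: assembling a long word.}
Let $a_1<\cdots<a_q$ be the starting times of the inner pieces, and put $a_0=0$. Fix $w^*\in\mathcal W$ and let $g_i$ be its product $W_{a_i}$. Put $r=\lfloor p/((1+2\eps)n)\rfloor$. Let $\delta(p)\leq\delta_j/n$ tend to zero so slowly that the words in $F_j(\delta(p))$ have length $o(p)$. To each tuple $(w^1,\ldots,w^r)\in\mathcal W^r$ we associate a word, read from the state $\rho$ in $q+1$ stages.

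In stage $i\leq q$, first read the letters of $w^*$ from time $a_{i-1}$ to time $a_i$. Let $\tilde g_i$ be the product of all the matrices read so far. Then, for $l=1,\ldots,r$, read the $i$-th inner piece of $w^l$, followed by a word of $F_j(\delta_j)$ which brings the product back within $\delta_j$ of $\tilde g_i$. End the stage with a word of $F_j(\delta(p))$ which brings it within $\delta(p)$ of $\tilde g_i$.

We check that this is possible. By left invariance,
\begin{equation}\label{eq_station}
d_G(\tilde g_i,g_i)\leq(i-1)\,\delta(p)\leq\delta_j.
\end{equation}
The matrix $W_{a_i}$ of $w^l$ lies in the same cell as $g_i$. When a piece of $w^l$ begins, the current product is therefore within $3\delta_j$ of this matrix. By left invariance again, it stays within $3\delta_j$ of $W_k$ along the piece. It thus ends within $3\delta_j$ of $K(t_j)$, and it belongs to $H\tilde g_i$. So the required words exist. At inner times, the current state is within $\eps$ of the state $\rho_k$ of $w^l$. An inner piece $u$ has $\kappa(L_u)\geq t_j^2$, so its conditional probability is at least $\|L_u\|_-^2\geq t_j^4\|L_u\|^2$.

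In the last stage, read all the outer pieces of $w^1,\ldots,w^r$. Precede each by the word $v\in F$ which Lemma~\ref{lem_connect} gives for the current state and for the matrices $U_k$, $k$ outer. The assumption of that lemma holds. Indeed, if there is a finite orbit, we use Lemma~\ref{lem_finite}, \eqref{eq_outer} and $C_*\eta\leq c$ for pieces of the second kind. For a piece of the third kind we take $z$ in the kernel of its first letter.

Since an outer piece $u$ ends at an outer time, the conditional probability of $vu$ is at least $c^2\|L_u\|^2$. Let $\sigma$ be the state after $v$. At all but a proportion $\eps$ of the outer times, $N(U_k,\sigma)\geq c/\kappa(U_k)\geq1/\eps$. At these times the current state is within $\eps$ of $\Pi_{U_k}$, hence within $3\eps$ of the state $\rho_k$ of $w^l$.

\smallskip\noindent\emph{Step 4: counting.}
For each $w^l$ we have inserted at most $2n/M$ words of $F\cup F_j(\delta_j)$. Take $M$ so large that their total length is at most $\eps n$ and the number of possible choices is at most $\e^{\eps n}$. Require also that their probabilities, together with the factors $t_j^4$ and $c^2$ above, multiply to at least $\e^{-\eps n}$. The letters of $w^*$ and the words of $F_j(\delta(p))$ are invertible and have total length $o(p)$.

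For large $p$, the assembled word thus has length between $(1-O(\eps))p$ and $p$. By \eqref{eq_norms}, its probability is at least $\e^{-O(\eps)p}\prod_l\pp_\rho(w^l)$. Up to $O(\eps)p$ exceptions, its atoms match those of the measures $\E(w^l,\rho)$ within $3\eps$. By convexity of balls, every continuation of it to length $p$ satisfies $\dist(\E_p,\mu)=O(\eps)$.

There are $\e^{O(\eps)p}$ possible sequences of inserted words. Once this sequence is fixed, the assembled words all have the same length and determine $(w^1,\ldots,w^r)$. The best sequence therefore gives a set $\mathcal V$ of assembled words with
\begin{equation}\label{eq_V}
\pp_\rho(\mathcal V)\geq\e^{-O(\eps)p}\,\pp_\rho(\mathcal W)^r.
\end{equation}
Since $r\leq p/n$, the proposition follows from \eqref{eq_skeleton}.
\fin

We can now prove our first main result.

\begin{theo}\label{theo_ldp}
Assume that $\h=\cc^2$ and that $\L$ is irreducible. Let $\rho$ be a mixed state, or a pure state outside $\C$. Then $(\E_p)$ satisfies under $\pp_\rho$ a full large deviation principle with a good rate function $I_\rho$.
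\end{theo}

\pre
In Proposition~\ref{prop_copy}, take the upper limit in $n$ and then let $\eps\to0$. This gives \eqref{eq_RL}.
\fin

We turn to the rate function. A \emph{stationary trajectory} is a shift-invariant law $Q$ of a sequence $(s_{k+1},\rho_k)_{k\geq0}$ such that, almost surely,
\[\pi_k=\tr(L_{s_{k+1}}\rho_kL_{s_{k+1}}^*)>0\qquad\text{and}\qquad\rho_{k+1}=L_{s_{k+1}}\cdot\rho_k.\]
Let $\mu_Q$ be the law of $(s_1,\rho_0)$ and $h(Q)$ the entropy rate of the letters. Put
\[J(Q)=-h(Q)-\ee_Q(\log\pi_0),\qquad\chi(s,\sigma)=\log\frac{|\det L_s|}{\tr(L_s\sigma L_s^*)}.\]
For pure $\sigma$, $\chi(s,\sigma)$ is the logarithm of the factor by which $L_s$ dilates the sphere of pure states at $\sigma$. Along any trajectory,
\begin{equation}\label{eq_chi}
\exp\sum_{k<p}\chi(s_{k+1},\rho_k)=\frac{|\det W_p|}{\tr(W_p\rho_0W_p^*)}.
\end{equation}

\begin{defi}
An ergodic stationary trajectory $Q$ with $J(Q)<\infty$ is contracting if $\mu_Q(\chi)<0$. It lives on the orbit of a mixed state $\sigma$ if $s_1\in S_0$ and $\rho_0\in H\cdot\sigma$ almost surely. A finite family $(Q_i)$ is admissible for $\rho$ if there is an invertible word $w$ such that each $Q_i$ either is contracting or lives on the orbit of $L_{w'}\cdot\rho$ for some prefix $w'$ of $w$.
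\end{defi}

\begin{theo}\label{theo_rate}
Assume that $\h=\cc^2$, that $\L$ is irreducible and that $\rho$ is mixed. Then $I_\rho$ is the largest lower semicontinuous function below
\[\widetilde I_\rho(\mu)=\inf\Big\{\sum_i\alpha_iJ(Q_i)\ \Big|\ \mu=\sum_i\alpha_i\,\mu_{Q_i},\ \alpha_i>0,\ (Q_i)\text{ admissible for }\rho\Big\}.\]
In particular, for every continuous function $f$ on $S\times\mathcal S$,
\[\lim_{p\to\infty}\frac1p\log\ee_\rho\big(\e^{p\,\E_p(f)}\big)=\sup_Q\big(\mu_Q(f)-J(Q)\big),\]
where $Q$ ranges over the trajectories that form by themselves an admissible family.
\end{theo}

\pre
The second statement follows from the first by Varadhan's lemma.

\smallskip\noindent\emph{The inequality $I_\rho\leq\widetilde I_\rho$.}
Fix an admissible family, weights $\alpha_i$ and $\eps>0$. Let $Q$ be a member of the family. By the ergodic and Shannon--McMillan--Breiman theorems, for large $n$ there are at least $\e^{n(h(Q)-\eps)}$ words $u$ of length $n$, each with a state $\sigma_u$, such that
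\[\pp_{\sigma_u}(u)\geq\e^{n(\ee_Q(\log\pi_0)-\eps)},\qquad\dist(\E(u,\sigma_u),\mu_Q)\leq\eps.\]
We may impose on $(\sigma_u,u)$ any further condition of $Q$-probability at least $1/2$. We will read one such word for each $Q_i$, with length $\alpha_ip+O(1)$.

We begin with the $Q_i$ that live on orbits, in the order of their prefixes. We require $\sigma_u$ and $L_u\cdot\sigma_u$ to lie in a fixed compact subset of the orbit. We use Hilbert's projective distance on mixed states, which invertible matrices preserve. Two states at projective distance at most $\delta$ satisfy $\e^{-\delta}\sigma\leq\sigma'\leq\e^\delta\sigma$. Read $w$ up to the prefix $w'$, move close to $\sigma_u$, read $u$, return close to $L_{w'}\cdot\rho$, and resume reading $w$. By compactness, the two moves can be made with any prescribed precision by words from a finite set. The errors add up over the finitely many $Q_i$. So we can ensure that each $u$ is read with conditional probability at least $\frac12\pp_{\sigma_u}(u)$, and with states within $\eps$ of those obtained from $\sigma_u$.

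Now let $Q$ be contracting. The quantity \eqref{eq_chi} tends to zero exponentially fast, $Q$-almost surely. It bounds both $\kappa(W_p)$ and $N(W_p,\rho_0)^{-2}$. Moreover, some unit vector $z$ satisfies $\|W_kz\|/\|W_k\|\to0$. If a letter of rank one occurs, take $z$ in the kernel of the first non-invertible $W_k$. Otherwise the vectors $z_k$ least expanded by $W_k$ satisfy $d(z_k,z_{k+1})\leq\kappa(W_k)/\gamma$, and we take their limit.

With $c$ as in Lemma~\ref{lem_connect}, we may therefore fix $k_0$ and require, for $k_0\leq k\leq n$,
\[\|W_kz\|\leq c\|W_k\|,\qquad\kappa(W_k)\leq c\eps,\qquad d(\rho_k,\Pi_{W_k})\leq\eps.\]
From any current state, Lemma~\ref{lem_connect} gives $v\in F$ such that $vu$ has conditional probability at least $c^2\pp_{\sigma_u}(u)$. The states then agree within $2\eps$ with those obtained from $\sigma_u$, except at $k_0+\eps n$ times.

We fix the inserted words by the pigeonhole principle and sum over the words $u$. With probability at least $\exp(-p\sum_i\alpha_iJ(Q_i)-O(\eps)p)$, the measure $\E_p$ is within $O(\eps)$ of $\sum_i\alpha_i\mu_{Q_i}$. This proves the inequality.

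\smallskip\noindent\emph{The converse.}
Let $I_\rho(\mu)<\infty$ and $\eps>0$. Choose a large $n$ such that
\[\frac1n\log\pp_\rho\big(\dist(\E_n,\mu)\leq\eps\big)\geq-I_\rho(\mu)-\eps,\]
and let $\mathcal V$ be as in \eqref{eq_V}. Let $\Xi$ be a random word with law $\pp_\rho(\,\cdot\,|\,\mathcal V)$, and let $\mathrm{Ent}$ denote Shannon entropy. Then
\begin{equation}\label{eq_ent}
\log\pp_\rho(\mathcal V)=\mathrm{Ent}(\Xi)+\ee\sum_k\log\pi_k.
\end{equation}
We discard the $o(p)$ letters coming from $w^*$ and $F_j(\delta(p))$. On the remaining letters, $\pi_k$ is bounded below independently of $p$, because only finitely many pieces and inserted words occur.

For each nonempty stage $i$, average the law of $(s_{k+1},\rho_k)_k$ over all shifts within that stage. Along a subsequence, these averages converge to stationary trajectories $Q^{(i)}$, and the relative lengths of the stages converge to weights $\alpha_i$. By subadditivity, the entropy per letter of stage $i$ is asymptotically at most $h(Q^{(i)})$; this is the usual argument in the proof of the variational principle \cite[Theorem 8.6]{Wal}. So \eqref{eq_skeleton}, \eqref{eq_V} and \eqref{eq_ent} give
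\[\sum_i\alpha_iJ(Q^{(i)})\leq\big(1+O(\eps)\big)\big(I_\rho(\mu)+O(\eps)\big),\qquad\dist\Big(\sum_i\alpha_i\mu_{Q^{(i)}},\mu\Big)=O(\eps).\]

In stage $i\leq q$ the product stays in a fixed compact set and in $H\tilde g_i$. By \eqref{eq_station}, $\tilde g_i\to g_i$. Hence the ergodic components of $Q^{(i)}$ live on the orbit of $g_i\cdot\rho$, and the $g_i$ come from prefixes of the single word $w^*$.

In the last stage, \eqref{eq_chi} and \eqref{eq_connect} bound the sum of $\chi$ along each word $vu$ by $\log(\kappa(L_u)/c^2)\leq-\log2$. These words have bounded length. So there is $c'>0$ such that the sum of $\chi$ over any $m$ consecutive times is at most $1/c'-c'm$. This passes to the limit, and all ergodic components of $Q^{(q+1)}$ are contracting.

Finally, $J(Q)$ and $\mu_Q$ are the integrals of their values over the ergodic decomposition. We approximate these integrals within $\eps$ by finite convex combinations. This gives a measure within $O(\eps)$ of $\mu$ at which $\widetilde I_\rho$ is at most $(1+O(\eps))(I_\rho(\mu)+O(\eps))$. Let $\eps\to0$.
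\fin

\begin{remark}
If $S_0$ is empty, or if $H$ is transitive on the mixed states, admissibility is a condition on each $Q_i$ separately and does not involve $\rho$. Then $I_\rho$ is convex and is the same for all mixed $\rho$. See Example~\ref{ex_nonconvex} for the opposite situation.
\end{remark}

\begin{remark}
The Donsker--Varadhan entropy is the infimum of $J(Q)$ over \emph{all} stationary trajectories with $\mu_Q=\mu$. Suppose all letters are invertible and $\rho$ is mixed. Then $\det\rho_p=\e^{2p\,\E_p(\chi)}\det\rho$ is at most $1/4$, so $I_\rho(\mu)=\infty$ whenever $\mu(\chi)>0$. The two functions thus differ at the measure $\nu$ of the next section.
\end{remark}

\section{Initial states in the limit set}\label{sec_pure}

The exclusion of $\C$ in Theorem~\ref{theo_ldp} cannot be dropped. For the following class of walks, the closure of the set of exceptional states is exactly $\overline\C$.

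\begin{theo}\label{theo_generic}
Assume that $\h=\cc^2$, that all $L_s$ are invertible, that every line has an infinite orbit, and that $\C\neq\emptyset$. Then $\overline\C$ has no isolated point. For every $x$ in a dense $G_\delta$ subset of $\overline\C$, the sequence $(\E_p)$ satisfies no large deviation principle under $\pp_x$.
\end{theo}

\pre
\emph{Step 1: a repelling cycle.}
Since $\C\neq\emptyset$, some sequence $L_w/\|L_w\|$ converges to a matrix $A$ of rank one. By irreducibility, $\tr(L_vA)\neq0$ for some word $v$. So there is a word whose operator has eigenvalues of different moduli. Let $u$ be a shortest one, and let $x_0$ be a unit eigenvector for the eigenvalue of smaller modulus.

Put $\nu=\E(u,x_0)$. By \eqref{eq_chi}, $\nu(\chi)>0$. The $|u|$ states along this cycle are distinct. Otherwise it would split into two shorter cycles, one of them with a positive sum of $\chi$, against the minimality of $u$.

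Let $\mathcal O$ be the set of all states $L_w^{-1}\cdot x_0$. It is infinite, since otherwise the letters would permute it. The words $wu^k$ show that $\mathcal O\subset\C$. Conversely, let $x\in\C$ and let $A_n$ be the operators of the words in Definition~\ref{def_limit}. The vector least expanded by $A_n$ is $\Pi_{A_n^{-1}}$, and its distance to $x$ is at most $N(A_n,x)\kappa(A_n)\to0$. Fix two points of $\mathcal O$. By \eqref{eq_cramer} and Lemma~\ref{lem_basic}, the image of one of them under $A_n^{-1}$ is close to $\Pi_{A_n^{-1}}$. So $\mathcal O$ is dense in $\overline\C$.

\smallskip\noindent\emph{Step 2: $\overline\C$ is large.}
Choose $w$ such that $L_w^{-1}x_0$ is not an eigenvector of $L_u$. Take a small closed ball $B$ around $x_0$, then a large $l$, then a large $k$. The maps $\phi_1=L_u^{-k}$ and $\phi_2=L_u^{-l}L_w^{-1}$ then send $B$ to disjoint subsets of $B$. They are bi-Lipschitz, so the $2^m$ points $\phi_{i_1}\cdots\phi_{i_m}\cdot x_0$ of $\mathcal O$ are $\e^{-Cm}$-separated, for some constant $C$.

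Applying a power of $\phi_1$ and then some $L_{w'}^{-1}$ moves $B$ into any given neighbourhood of a point of $\mathcal O$. Hence every nonempty open subset of $\overline\C$ contains, for all large $m$, $2^m$ points that are $\e^{-(C+1)m}$-separated. In particular there is no isolated point.

\smallskip\noindent\emph{Step 3: few states can follow the cycle.}
Let $B_p$ be the closed set of pure states $x$ with $\pp_x(\dist(\E_p,\nu)\leq\eps)>0$. Call a time good if $(s_{k+1},\rho_k)$ is within $\eta$ of an atom of $\nu$. Fix $\eta$ so small that consecutive good times correspond to consecutive atoms of the cycle. If $\dist(\E_p,\nu)\leq\eps$, at most $\eps p/\eta$ times are not good. So the words that realize this event, from any $x$, belong to a set of cardinality $\e^{\tau(\eps)p}$, where $\tau(\eps)\to0$ as $\eps\to0$.

For small $\eps$, the event also implies $\E_p(\chi)\geq\nu(\chi)/2$. If one word realizes it from both $x$ and $y$, then by \eqref{eq_chi}
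\[1\geq d(W_p\cdot x,W_p\cdot y)=\frac{|\det W_p|}{\|W_px\|\,\|W_py\|}\,d(x,y)\geq\e^{p\,\nu(\chi)/2}\,d(x,y).\]
Thus $B_p$ is covered by $\e^{\tau(\eps)p}$ sets of diameter at most $\e^{-p\nu(\chi)/2}$. Fix $\eps$ small enough and apply Step 2 with $m=\lfloor p\nu(\chi)/(4C+4)\rfloor$. It follows that a given nonempty open subset of $\overline\C$ is not contained in $B_p$ once $p$ is large.

\smallskip\noindent\emph{Step 4: conclusion.}
The set $B_p'$ of pure states with $\pp_x(\dist(\E_p,\nu)<\eps/2)>0$ is open. Each point of $\mathcal O$ belongs to it for all large $p$. By Baire's theorem, every $x$ in a dense $G_\delta$ subset of $\overline\C$ lies in $B_p'$ for infinitely many $p$, and outside $B_p$ for infinitely many $p$. Every word of length $p$ has probability at least $\min_s\|L_s\|_-^{2p}$. So \eqref{eq_test} fails for the closed ball of radius $\eps/2$ and the open ball of radius $\eps$ around $\nu$.
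\fin

\begin{coro}\label{coro_all}
Assume that $\h=\cc^2$, that $\L$ is irreducible and that all $L_s$ are invertible. Then $(\E_p)$ satisfies a large deviation principle from every initial state if and only if $\C$ is finite.
\end{coro}

\pre
If all orbits are infinite, $\C$ is empty or infinite, and we apply Theorem~\ref{theo_ldp} or Theorem~\ref{theo_generic}. If some orbit is finite, \eqref{eq_twolines} shows that $\C\subset\{y_1,y_2\}$. From these two states, $(s_{k+1},\rho_k)$ is a finite irreducible Markov chain and the LDP is classical \cite[Section 3.1]{DZ}. From all other states Theorem~\ref{theo_ldp} applies.
\fin

\section{Higher dimensions and stationary trajectories}\label{sec_counter}

We now show that Theorem~\ref{theo_ldp} extends neither to $D\geq3$ nor to the stationary trajectory. One family of walks serves both purposes. Write $\h=\cc^2\oplus\cc^{D-2}$, let $\theta\in[\frac13,\frac23]$, and put
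\[A_0=\begin{pmatrix}\frac12&0\\0&1\end{pmatrix},\qquad A_1=\begin{pmatrix}\frac12&\frac12\\0&1\end{pmatrix},\qquad A_a=\begin{pmatrix}2&-\theta\\0&1\end{pmatrix}.\]
We define four \emph{halving} letters $0,1,+,-$ and one letter $a$ by
\begin{align*}
L_0&=\tfrac14(A_0\oplus\id),&L_1&=\tfrac1{16}(A_1\oplus\id),\\
L_\pm&=\tfrac1{16}(A_0\oplus2^{\pm1}\id),&L_a&=\tfrac1{16}(A_a\oplus0).
\end{align*}
The operator $R=\id-\sum L_s^*L_s$, with the sum over these five letters, is at least $\frac34\id$. Let $y_0=(\mathrm ie_1+e_2)/\sqrt2$ and $Y=\{y_0,e_3,\ldots,e_D\}$. We add the \emph{reset} letters
\[(D-1)^{-1/2}\,|y\rangle\langle e_j|\,R^{1/2},\qquad y\in Y,\quad1\leq j\leq D.\]
Labelling the letters by distinct integers, including $\pm1$, we obtain an OQRW on $\zz$.

A nonzero invariant subspace contains $Y$ and $L_0y_0$, so $\L$ is irreducible. It is aperiodic in the sense of \cite{CP}, since a period larger than one would force $\tr L_0=0$. At each step a reset occurs with probability at least $3/4$, and the state is pure from then on. So the walk is purifying, and the assumptions of \cite{BFPP,BFP,BHP} hold. By the renewal structure, the unique invariant measure of $(\rho_p)$ is
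\begin{equation}\label{eq_inv}
\nu_{\mathrm{inv}}=\lambda\sum_{y\in Y}\sum_u\pp_y(u)\,\delta_{L_u\cdot y},
\end{equation}
where $u$ ranges over the words without resets and $\lambda\in(0,1]$ is a normalization.

\begin{theo}\label{theo_counter}
Let $D\geq2$. For every $\theta$ in a dense $G_\delta$ subset of $[\frac13,\frac23]$, the above walk has the following properties.
\begin{enumerate}
\item If $D\geq3$, there is a smooth function $f$ on $\mathcal S$ such that $\frac1p\sum_{k<p}f(\rho_k)$ satisfies no large deviation principle under $\pp_\rho$. This holds for every faithful $\rho$, and for every $\rho$ in an open dense set of pure states of full measure.
\item There is a smooth function $f$ on $\mathcal S$ such that $\frac1p\sum_{k<p}f(\rho_k)$ satisfies no large deviation principle when $\rho_0$ has law $\nu_{\mathrm{inv}}$.
\end{enumerate}
In both cases, $\frac1p\log\ee\exp(\beta\sum_{k<p}f(\rho_k))$ has no limit when $\beta$ is large enough.
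\end{theo}

\pre
\emph{Step 1: coordinates.}
For a state $\sigma$ with matrix entries $\sigma_{ij}$ and $\sigma_{22}>0$, put
\[z=\frac{\mathrm{Re}\,\sigma_{12}}{\sigma_{22}},\qquad v=\frac{\sigma_{11}}{\sigma_{22}}-z^2\geq0,\qquad m=\frac{1-\sigma_{11}-\sigma_{22}}{\sigma_{22}}.\]
The letters other than resets act on $(z,v,m)$ as follows:
\begin{align*}
0&:\ (z/2,\ v/4,\ m),&1&:\ ((z+1)/2,\ v/4,\ m),\\
\pm&:\ (z/2,\ v/4,\ 4^{\pm1}m),&a&:\ (2z-\theta,\ 4v,\ 0).
\end{align*}
The state $y_0$ has coordinates $(0,1,0)$. A word $w$ without resets thus acts by
\begin{equation}\label{eq_affine}
z\mapsto\alpha_wz+b_w-g_w\theta,\qquad v\mapsto\alpha_w^2v.
\end{equation}
The numbers $\alpha_w,b_w,g_w$ do not depend on $\theta$, and do not change if the letters $\pm$ are replaced by $0$. If a final segment of $w$ contains $i\geq1$ letters $a$ and $j$ halving letters, then $g_w\geq2^{i-j-1}$.

Consider the open sets
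\[O_1=\{|z|<\tfrac1{100},\ v<1,\ \tfrac18<m<8\},\quad O_2=\{|z-\theta|<\tfrac1{100},\ v<1,\ m<\tfrac1{16}\}.\]
Let $f_i:\mathcal S\to[0,1]$ be smooth and vanish outside $O_i$. We take $f_1=1$ near $\{z=v=0,\ \frac12\leq m\leq2\}$ and $f_2=1$ near $\{z=\theta,\ v=m=0\}$. For $D=2$ the set $O_1$ is empty. We will use $f=3f_1+4f_2$ for statement 1 and $f=f_2$ for statement 2, and we write $\Sigma_p=\sum_{k<p}f(\rho_k)$.

\smallskip\noindent\emph{Step 2: constraints on trajectories.}
A time $k<p$ has type $i\in\{1,2\}$ if $\rho_k$ and $\rho_{k+1}$ are both in $O_i$. Otherwise it has type $0$. Let $n_i$ be the number of times of type $i$. The formulas above give three facts.
\begin{enumerate}
\item[(a)] At a time of type 1 the letter is $0$, $+$ or $-$. At a time of type 2 it is $a$. No letter leads from one of the sets $O_1,O_2$ to the other. Hence $\rho_k\notin O_1\cup O_2$ for at least $(n_0-1)/2$ of the times of type $0$.
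\item[(b)] After a letter $a$ or a reset, the state is forever supported by one of the two summands of $\h$, and never enters $O_1$. All later halving letters therefore occur at times of type $0$.
\item[(c)] From one reset to the next, or to the end, there are no more times of type 2 than halving letters. Indeed, after a reset to $y_0$, $v$ starts at $1$, while $v<1$ on $O_2$. After any other reset, $\sigma_{22}$ remains zero. By (b), at most $n_0$ times of type 2 follow the first reset.
\end{enumerate}

\noindent\emph{Step 3: unfavourable times for statement 1.}
Let $\rho$ have $\rho_{22}>0$, $v(\rho)>0$ and $m(\rho)>0$. These conditions hold for all faithful states, and for an open dense set of pure states of full measure. The argument for (c), applied before the first reset, gives $n_2\leq n_1+n_0+C_\rho$ with a constant $C_\rho$. Hence $n_2\leq p/2+C_\rho$. By (a),
\[\Sigma_p\leq3n_1+4n_2+2(n_0+1)=3p+n_2-n_0+2.\]

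Suppose that $\Sigma_p\geq(\frac72-\eps)p$, with $p$ large. Then $n_0\leq2\eps p$, and at least $n_2-n_0\geq(\frac12-2\eps)p$ times of type 2 precede the first reset. Let $w$ be the prefix that ends with the letter read at the last of these times, with $\pm$ replaced by $0$. By (a) and (b), $w$ differs from a word $0^ia^j$ in at most $2\eps p$ places. Also $g_w\geq2^{(1/2-4\eps)p-1}$. For $\eps$ small and $p$ large we thus have $g_w\geq2^{p/3}$, and there are at most $2^{p/6}$ such words.

At the end of this prefix the state is in $O_2$. So \eqref{eq_affine} gives $\alpha_w^2v(\rho)<1$ and
\[|b_w-g_w\theta|\leq1+|z(\rho)|\,v(\rho)^{-1/2}\leq p.\]
Let $\Theta_p$ be the set of $\theta$ such that $|b_w-g_w\theta|\leq p$ for one of these words. It is closed, does not depend on $\rho$, and has Lebesgue measure at most $2p\,2^{-p/6}$. For $p$ large in terms of $\rho$, we have shown that
\begin{equation}\label{eq_bad1}
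\theta\notin\Theta_p\quad\Longrightarrow\quad\pp_\rho\big(\Sigma_p\geq(\tfrac72-\eps)p\big)=0.
\end{equation}

\noindent\emph{Step 4: unfavourable times for statement 2.}
For a word $w$ without resets, let $c_w$ be the product of a factor $1/16$ for each letter $0$ and $1/256$ for each other letter. Then
\begin{equation}\label{eq_weight}
\pp_{y_0}(w)=\tfrac12c_w(1+z^2+v),
\end{equation}
where $z,v$ are the coordinates of $L_w\cdot y_0$.

Suppose that $\Sigma_p\geq(1-\eps)p$, with $p$ large. By (a), $n_0+n_1\leq3\eps p$. By (c), at least $(1-6\eps)p$ times of type 2 precede the first reset. So the record has a prefix $w$ without resets, of length at most $p$, which contains at least $(1-6\eps)p$ letters $a$ and ends in $O_2$.

In \eqref{eq_inv} only the states $L_u\cdot y_0$ can contribute to this event. Since $v<1$ at the end of $uw$, we must have $|u|\geq(1-12\eps)p$. Moreover $g_{uw}\geq2^{(1-12\eps)p-1}$. Summing over all such $u$ and $w$, we get from \eqref{eq_weight}
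\[\pp_{\nu_{\mathrm{inv}}}\big(\Sigma_p\geq(1-\eps)p\big)\leq2\,\Phi_p(\theta),\qquad\Phi_p(\theta)=\sum_{u,w}c_uc_w\,\mathbf 1\{|b_{uw}-g_{uw}\theta|\leq1\}.\]
The five weights $c_s$ add up to $5/64$. So the series converges uniformly and $\Phi_p$ is upper semicontinuous. Each indicator has integral at most $2/g_{uw}$. Hence, with $\tau(\eps)\to0$ as $\eps\to0$,
\[\int\Phi_p(\theta)\,\mathrm d\theta\leq\e^{\tau(\eps)p}\;2^{-p}\Big(\frac5{64}\Big)^p256^{-p}=\e^{\tau(\eps)p}\Big(\frac58\Big)^p2^{-12p}.\]
For $\eps$ small, the closed set $\Theta_p'=\{\Phi_p\geq(3/4)^p2^{-12p}\}$ has measure at most $(8/9)^p$, and
\begin{equation}\label{eq_bad2}
\theta\notin\Theta'_p\quad\Longrightarrow\quad\pp_{\nu_{\mathrm{inv}}}\big(\Sigma_p\geq(1-\eps)p\big)\leq2\,(3/4)^p\,2^{-12p}.
\end{equation}

\noindent\emph{Step 5: favourable times.}
Suppose that
\begin{equation}\label{eq_liouville}
|\theta-j2^{-l}|<2^{-p}\qquad\text{for some integers $j$ and $l\leq\sqrt p$}.
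\end{equation}
The binary digits of $j$ give a word $\omega$ of length $l$ over $\{0,1\}$ which maps $z$ to $(z+j)2^{-l}$.

For statement 1, read a bounded number of letters $\pm$ to bring $m$ into $[\frac12,2]$. Then read $0^{\lfloor p/2\rfloor}$, then $\omega$, then the letter $a$ until time $p$. Along the run of zeros, $f=3$ after a bounded number of steps. After $i$ letters $a$ we have $z-\theta=O(2^{i-p/2})$ and $v=O(4^{i-p/2})$, so $f=4$ at all but a bounded number of these times. Each letter multiplies the $(2,2)$ entry of the unnormalized state by at least $1/256$. Hence
\begin{equation}\label{eq_good1}
\pp_\rho\big(\Sigma_p\geq\tfrac72p-O(\sqrt p)\big)\geq\rho_{22}\,256^{-p}.
\end{equation}

For statement 2, take $u=0^p\omega$ in \eqref{eq_inv} and then read $a^p$. After $i$ letters $a$ we have $|z-\theta|\leq2^{i-p}$ and $v\leq4^{i-p}$. By \eqref{eq_weight},
\begin{equation}\label{eq_good2}
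\pp_{\nu_{\mathrm{inv}}}\big(\Sigma_p\geq p-O(1)\big)\geq\tfrac\lambda2\,256^{-\sqrt p}\,2^{-12p}.
\end{equation}

\noindent\emph{Step 6: choice of $\theta$.}
Condition \eqref{eq_liouville} is open in $\theta$, and each dyadic number satisfies it for all large $p$. The sets $\Theta_p\cup\Theta'_p$ are closed and their measure tends to zero. By Baire's theorem, every $\theta$ in a dense $G_\delta$ set satisfies \eqref{eq_liouville} for infinitely many $p$, and lies outside $\Theta_p\cup\Theta_p'$ for infinitely many $p$.

For such $\theta$, the bounds \eqref{eq_bad1} and \eqref{eq_good1} contradict \eqref{eq_test} with $B=[\frac72-\frac\eps2,\infty)$ and $O=(\frac72-\eps,\infty)$. In the same way, \eqref{eq_bad2} and \eqref{eq_good2} contradict it with $B=[1-\frac\eps2,\infty)$ and $O=(1-\eps,\infty)$.

Finally, consider $\frac1p\log\ee\,\e^{\beta\Sigma_p}$ for $\beta>0$. In case 1 its upper limit is at least $\frac72\beta-\log256$, and its lower limit is at most $(\frac72-\eps)\beta$. In case 2 its upper limit is at least $\beta-12\log2$, and its lower limit is at most the larger of $(1-\eps)\beta$ and $\beta-12\log2+\log\frac34$. In both cases the two limits differ for large $\beta$.
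\fin

\begin{remark}
In statement 1, the letter $a$ destroys the coexistence of the two summands of $\h$. All the visits to $O_1$, which build up precision, must therefore come before the long stay in $O_2$, which uses it. This is what prevents the reordering of Proposition~\ref{prop_copy}.
\end{remark}

\section{Examples}\label{sec_examples}

\begin{example}
The standard example of \cite{APSS}, also studied in \cite{AGS,CP}, is the walk on $\zz$ with
\[L_+=\frac1{\sqrt3}\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad L_-=\frac1{\sqrt3}\begin{pmatrix}1&0\\-1&1\end{pmatrix}.\]
The matrix $(L_+L_-)^3$ is scalar, so $S_0=S$ and $H=\mathrm{PSL}_2(\zz)$. All orbits of lines are infinite. Since the matrices are real, $\C$ is contained in the circle of pure states given by real vectors. It is nonempty and invariant under $H$, so it is dense in this circle. The LDP for $\E_p$ thus holds from every state off the circle, and fails from a dense $G_\delta$ subset of the circle. By \cite{CP}, the position alone satisfies the same LDP from all initial states.
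\end{example}

\begin{example}
Suppose that $\L$ is irreducible and that each $L_s$ is invertible and either diagonal or antidiagonal. This includes the periodic example of \cite[Section 7]{CP}. The two coordinate axes form a finite orbit. By Corollary~\ref{coro_all}, the LDP for $\E_p$ holds from every initial state.
\end{example}

\begin{example}\label{ex_nonconvex}
Let $L_0=\frac14\id$, $L_1=\frac14\mathrm{diag}(1,\frac12)$ and $L_2=\frac14\mathrm{diag}(1,\frac13)$. Complete these as in section~\ref{sec_counter} by two letters of rank one with range $\cc(e_1+e_2)$. The walk is irreducible, $S_0=\{0\}$ and $H$ is trivial. Take $\rho=\frac12\id$, and let $\mu_i$ be the Dirac mass at $(0,L_i\cdot\rho)$ for $i=1,2$.

The word $i\,0^{p-1}$ shows that $I_\rho(\mu_i)\leq\log16$. The mixed states that can be reached from $\rho$ are proportional to $\mathrm{diag}(1,4^{-k}9^{-l})$. They form a discrete set, and no trajectory visits both $L_1\cdot\rho$ and $L_2\cdot\rho$. Hence $I_\rho(\frac12(\mu_1+\mu_2))=\infty$. The rate function is not convex, although the walk is irreducible and purifying.
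\end{example}

\end{document}
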